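\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks[2]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathcal B}
\newcommand{\Hol}{\operatorname{Hol}(\D)}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\title{\Large\bfseries Frostman's Theorem in Weighted Bergman Spaces and Uniform Approximate Spectral Synthesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{center}
\begin{minipage}{14cm}\small
\noindent\textbf{Abstract}\quad
We prove that every Bergman inner function is a limit of zero divisors in the norm of multipliers from the Hardy space into the Bergman space. This is the analogue of Frostman's theorem conjectured by Hedenmalm. The result holds in $A^p(\mu)$ for all $1\le p<\infty$ and all radial weights. We further prove a Frostman theorem for subspaces: in $A^2_\alpha$, $\alpha>-1$, every invariant subspace of index one is mapped onto a zero-based subspace by a multiplier arbitrarily close to $1$. As an application, a nonzero invariant subspace has index one if and only if its orthogonal projection is a limit, in operator norm, of projections onto zero-based subspaces.

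\medskip
\noindent\textbf{Mathematics Subject Classification (2020):}
Primary 30H20, 47A15; Secondary 30J05, 46E22, 47B32.

\noindent\textbf{Keywords.}\quad
Frostman's theorem, Bergman inner function, zero divisor, approximate spectral synthesis, weighted Bergman space.
\end{minipage}
\end{center}

\section{Introduction}\label{sec:intro}

The simplest invariant subspaces of a space of analytic functions on the unit disc $\D$ are those defined by zeros. In the Hardy space $H^2$ they are generated by Blaschke products, and Frostman's theorem \cite{Frostman} says that every inner function is a uniform limit of Blaschke products. Together with Beurling's theorem, this shows that the projection onto any nonzero invariant subspace of $H^2$ is a norm limit of projections onto subspaces defined by zeros. We prove both statements for Bergman spaces.

Let $\mu$ be a rotation-invariant Borel probability measure on $\D$ with
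\begin{equation}\label{eq:mu}
\mu(\{|z|>r\})>0\qquad(0<r<1),
\end{equation}
and put $A^p(\mu)=\Hol\cap L^p(\mu)$ for $1\le p<\infty$. The standard spaces $A^p_\alpha$, $\alpha>-1$, correspond to $dA_\alpha=(\alpha+1)(1-|z|^2)^\alpha\,dA$, where $dA$ is normalized area measure. We write $A^2=A^2_0$. A function $G\in A^p(\mu)$ is \emph{inner} if
\[
\int_\D|G|^p\,d\mu=1,\qquad \int_\D z^n|G|^p\,d\mu=0\quad(n\ge1).
\]
For a sequence $A$ in $\D$, possibly finite or empty, let $I_A$ consist of the functions in the space that vanish on $A$, counting multiplicities. A nonzero subspace of this form is called \emph{zero-based}. If $I_A\ne\{0\}$ and $0\notin A$, a solution $G_A$ of the problem
\begin{equation}\label{eq:extremal}
\sup\{\operatorname{Re}f(0):f\in I_A,\ \norm f_{A^p(\mu)}\le1\}
\end{equation}
is called a \emph{zero divisor}. Zero divisors are inner. Since the work of Hedenmalm \cite{Hedenmalm1991} and of Duren, Khavinson, Shapiro and Sundberg \cite{DKSS1993}, they have served as the Blaschke products of Bergman space theory.

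Bergman inner functions need not be bounded, but they are contractive multipliers from $H^p$ into $A^p(\mu)$. The substitute for the supremum norm is therefore
\[
\norm f_{\mathcal M}=\sup\{\norm{fq}_{A^p(\mu)}:\norm q_{H^p}\le1\}.
\]
In his problem collection of 1993, Hedenmalm \cite{Hedenmalm1995} conjectured that Frostman's theorem holds with this substitution; see also the updated collection of Aleman, Hedenmalm and Richter \cite{AHR}.

\medskip
\noindent\textbf{Conjecture.}
\emph{Every inner function in $A^2$ is, up to a unimodular constant, a limit of zero divisors in the norm $\norm\cdot_{\mathcal M}$.}
\medskip

The closest earlier results are due to Shimorin \cite{Shimorin2000}. His Carath\'eodory--Schur theorem approximates inner functions in $A^2(\mu)$ by zero divisors of finite sets, locally uniformly and hence in the norm of $A^2(\mu)$. This does not give approximation in $\norm\cdot_{\mathcal M}$, for which finite sets do not suffice (Remark~\ref{rem:finite}). To the best of our knowledge, the conjecture has remained open. We prove it for all radial weights and all $p\ge1$.

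\begin{theorem}\label{thm:frostman}
Let $\mu$ be a rotation-invariant probability measure on $\D$ satisfying \eqref{eq:mu}, let $1\le p<\infty$, and let $G\in A^p(\mu)$ be inner with $G(0)\ge0$. For every $\varepsilon>0$ there are a sequence $A$ of distinct points of $\D\setminus\{0\}$ and a zero divisor $G_A$, whose zero sequence is exactly $A$, such that
\[
\norm{(G-G_A)q}_{A^p(\mu)}\le\varepsilon\norm q_{H^p}\qquad(q\in H^p).
\]
\end{theorem}

We next turn to subspaces. Let $S$ be multiplication by $z$ on $A^2_\alpha$. Invariant subspaces are closed subspaces $M$ with $SM\subset M$. The \emph{index} of $M$ is $\dim(M\ominus SM)$, and $P_M$ is the orthogonal projection onto $M$.

In response to Nikol'skii's problem on approximate spectral synthesis, Shimorin \cite{Shimorin2000} proved that if $M\subset A^2$ has index one, then $P_M$ is a limit of projections $P_{I_A}$, with $A$ finite, in the strong operator topology. He treated certain weighted spaces in \cite{Shimorin2003}. Lin, Lu and Zu \cite{LLZ} recently obtained approximate spectral synthesis for general radial weights. Weak and strong synthesis both concern convergence on individual vectors. Our second theorem gives approximation that is uniform on the unit ball.

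\begin{theorem}\label{thm:subspace}
Let $\alpha>-1$, and let $M\subset A^2_\alpha$ be an invariant subspace of index one. For every $\varepsilon>0$ there are a meromorphic function $\phi$ on $\D$ and a sequence $A$ of distinct points of $\D$ such that
\[
\phi M=I_A,\qquad \norm{\phi f-f}_{A^2_\alpha}\le\varepsilon\norm f_{A^2_\alpha}\quad(f\in M).
\]
\end{theorem}

In fact, a generic multiplier near $1$ maps $M$ onto such a subspace $I_A$. Since $I_A^\perp$ is spanned by reproducing kernels, which are the eigenvectors of $S^*$, we obtain a uniform version of approximate spectral synthesis.

\begin{corollary}\label{cor:gap}
Let $\alpha>-1$. A nonzero invariant subspace $M\subset A^2_\alpha$ has index one if and only if there are closed subspaces $N_j$, each spanned by eigenvectors of $S^*$, such that $\norm{P_{M^\perp}-P_{N_j}}\to0$.
\end{corollary}

Richter \cite{Richter1988} showed that the restrictions of the Bergman shift to two different invariant subspaces are never unitarily equivalent. The next result shows that this rigidity disappears once an arbitrarily small distortion is allowed.

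\begin{corollary}\label{cor:similar}
Let $\alpha>-1$, let $M\subset A^2_\alpha$ be an invariant subspace of index one, and let $\varepsilon>0$. There are a zero-based subspace $I_A$ and an invertible operator $W:M\to I_A$ such that $WS|_M=SW$ and $\norm W\norm{W^{-1}}<1+\varepsilon$.
\end{corollary}

Frostman composed an inner function with an automorphism of the disc, an operation that is not available here. We start instead from the key idea of Lin, Lu and Zu \cite[Propositions~3.1 and~3.3]{LLZ}. They add to a polynomial a normalized monomial of high degree. The added term tends weakly to zero, but it dominates near the boundary, and so limits of quotients by the perturbed polynomials lie in $H^2$.

For Theorem~\ref{thm:frostman} we must perturb unbounded functions, which no monomial dominates. Averaging over the phase of the monomial, as in proofs of the classical theorem, replaces domination and gives the Hardy space bound without loss of constants. We then repeat the perturbation, in the manner of the constructions of inner functions in the ball by Aleksandrov \cite{Aleksandrov} and L\o w \cite{Low}. For Theorem~\ref{thm:subspace} we add a term divisible by $z^n$ to a multiplier of $M$. Its size at $n$ points near the boundary is adapted to the reproducing kernel of $M$. Neither proof uses biharmonic Green functions.

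Section~\ref{sec:prelim} collects the basic facts. Theorems~\ref{thm:frostman} and~\ref{thm:subspace} are proved in Sections~\ref{sec:frostman} and~\ref{sec:subspace}, and the corollaries in Section~\ref{sec:applications}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Radial Measures}

Here and in Section~\ref{sec:frostman}, $\norm\cdot$ is the norm of $L^p(\mu)$. Let $m$ be normalized Lebesgue measure on $\T=\partial\D$. Since integral means increase,
\[
\mu(\{|z|>r\})\int_\T|f(r\zeta)|^p\,dm(\zeta)\le\norm f^p\qquad(f\in\Hol).
\]
Thus bounded subsets of $A^p(\mu)$ are locally uniformly bounded, and the normalized monomials $e_n=z^n/\norm{z^n}$ tend to zero locally uniformly.

Let $P(z,\zeta)=(1-|z|^2)/|\zeta-z|^2$. For $\zeta\in\T$ define
\[
\B f(\zeta)=\int_\D P(z,\zeta)|f(z)|^p\,d\mu(z),\qquad
\B_rf(\zeta)=\int_{|z|\le r}P(z,\zeta)|f(z)|^p\,d\mu(z).
\]
The functions $\B_rf$ are continuous and increase to the balayage $\B f$ as $r\to1$. Also $\int\B f\,dm=\norm f^p$. For $q\in H^p$, the function $|q|^p$ is majorized by the Poisson integral of its boundary values. Hence $\norm{fq}^p\le\int|q|^p\B f\,dm$, and
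\begin{equation}\label{eq:multiplier}
\norm f_{\mathcal M}^p\le\norm{\B f}_{L^\infty(m)}.
\end{equation}
The identity $\int\zeta^n\B f\,dm=\int z^n|f|^p\,d\mu$ and the continuity of $\B_rf$ show that every inner function $G$ satisfies
\begin{equation}\label{eq:inner}
\B G=1\ \text{ almost everywhere},\qquad \B G\le1\ \text{ everywhere}.
\end{equation}

If $\nu$ is a rotation-invariant measure on $\D$, then $\int P(z,\zeta)\,d\nu(z)=\nu(\D)$. In particular $\B1=1$, and $P(z,\zeta)|e_n(z)|^p\,d\mu(z)$ is a probability measure. The integral of $|z-\zeta|^2$ against this measure is $\int(1-|z|^2)|e_n|^p\,d\mu$, which is independent of $\zeta$ and tends to zero. Consequently, if $h$ is continuous on $\overline\D$, then
\begin{equation}\label{eq:concentration}
\B(e_nh)\longrightarrow|h|^p\quad\text{uniformly on }\T.
\end{equation}

For $F\in\Hol$, $F\not\equiv0$, put
\[
\tau(F)=\inf\{\norm{Fq}^p:q\in\Hol,\ q(0)=1\}.
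\]
We give $\Hol$ the topology of locally uniform convergence.

\begin{lemma}\label{lem:tau}
\textup{(i)} If $F_j\to F\not\equiv0$ in $\Hol$, $q_j\in\Hol$ and $\sup_j\norm{F_jq_j}<\infty$, then $(q_j)$ has a subsequence converging in $\Hol$.

\textup{(ii)} The function $\tau$ is lower semicontinuous on $\Hol\setminus\{0\}$.

\textup{(iii)} If $F(0)>0$ and $\norm F\le1\le\tau(F)$, then $F$ solves \eqref{eq:extremal} for its own zero sequence $A$.
\end{lemma}

\begin{proof}
The products $F_jq_j$ are locally uniformly bounded. Hence $(q_j)$ is bounded on each circle $|z|=r$ on which $F$ has no zeros. The maximum principle and Montel's theorem give (i). Applying (i) and Fatou's lemma to nearly minimizing functions $q_j$ gives (ii). In (iii), each $f\in I_A$ has the form $Fq$ with $q\in\Hol$. Thus $\norm f\ge|q(0)|=|f(0)|/F(0)$.
\end{proof}

\subsection{Subspaces of Index One}

Here and in Sections~\ref{sec:subspace} and~\ref{sec:applications}, $\norm\cdot$ is the norm of $L^2(dA_\alpha)$, and $\gamma=\alpha+2>1$. We have
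\begin{equation}\label{eq:ratios}
\frac{\norm{z^{n+1}}^2}{\norm{z^n}^2}=\frac{n+1}{n+\gamma},
\end{equation}
and these ratios increase with $n$. For $a\in\D$ put
\[
b_a(z)=\frac{a-z}{1-\overline az},\qquad
k_a(z)=\frac{(1-|a|^2)^{\gamma/2}}{(1-\overline az)^\gamma},\qquad
U_af=(f\circ b_a)k_a.
\]
Then $k_a$ is the normalized reproducing kernel, and $U_a$ is a unitary involution of $A^2_\alpha$.

Let $M$ be an invariant subspace of index one, and let $Z(M)$ be its sequence of common zeros, with multiplicities. The operators $S-a$ are bounded below, uniformly for $a$ in compact subsets of $\D$. By continuity of the semi-Fredholm index, $(z-a)M$ has codimension one in $M$ for all $a\in\D$. This gives the division property (see \cite{Richter1987}):
\begin{equation}\label{eq:division}
(z-a)M=\{g\in M:\text{the order of $g$ at $a$ exceeds the multiplicity of $a$ in $Z(M)$}\}.
\end{equation}

Let $K_M$ be the reproducing kernel of $M$, and set
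\[
\kappa_M(z)=\norm{P_Mk_z}^2=(1-|z|^2)^\gamma K_M(z,z)\in[0,1].
\]
This is the square of the majorization function of Aleman, Richter and Sundberg \cite{ARS}. The subspace $U_aM$ is again invariant of index one, and
\begin{equation}\label{eq:mobius}
\kappa_{U_aM}=\kappa_M\circ b_a.
\end{equation}

Let $X_M$ be the space of meromorphic functions $\phi$ on $\D$ for which $f\mapsto\phi f$ is a bounded operator from $M$ into $A^2_\alpha$, with the operator norm. These are exactly the bounded operators $T$ with $gTf=fTg$ for all $f,g\in M$, so $X_M$ is a Banach space.

Fix $H\in\Hol$ whose zero sequence is $Z(M)$. Near any point of $\D$ we can write $\phi H=(\phi g)(H/g)$, where $g\in M$ has minimal order at that point. It follows that $\phi\mapsto\phi H$ is a continuous map from $X_M$ into $\Hol$, and that for $\phi\ne0$ the common zeros of $\phi M$ are the zeros of $\phi H$.

The following lemma comes from the Sz.-Nagy--Foias model of $S|_M$.

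\begin{lemma}\label{lem:maximal}
For every $f\in M$ there is $f^\sharp\in L^2(m)$ with $\norm{f^\sharp}_{L^2(m)}\le C\norm f$, where $C$ is absolute, such that
\[
|f(r\zeta)|^2\le(1-r^2)K_M(r\zeta,r\zeta)f^\sharp(\zeta)^2\qquad(0\le r<1,\ \zeta\in\T).
\]
\end{lemma}

\begin{proof}
Let $T=S|_M$, $D=(I-TT^*)^{1/2}$ and $K_a=K_M(\cdot,a)$. The vectors $K_a$ span $M$ and satisfy $T^*K_a=\overline aK_a$. Hence $T^{*n}\to0$ strongly, and $\sum_{n\ge0}\norm{DT^{*n}f}^2=\norm f^2$. Thus $F(a)=\sum_{n\ge0}a^nDT^{*n}f$ is an $M$-valued $H^2$ function of norm $\norm f$. By polarization,
\[
f(a)=\sum_{n\ge0}\ip{DT^{*n}f}{DT^{*n}K_a}=\ip{F(a)}{DK_a},
\]
and $\norm{DK_a}^2=(1-|a|^2)K_M(a,a)$. Put $f^\sharp(\zeta)=\sup_r\norm{F(r\zeta)}$, and apply the radial maximal theorem to each coordinate of $F$ in an orthonormal basis.
\end{proof}

\section{Proof of Theorem~\ref{thm:frostman}}\label{sec:frostman}

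\subsection{Asymptotic Lower Bounds}

Let $\mathcal O$ be the set of functions that are holomorphic in $\D$, and continuous and zero-free on $\overline\D$. For $F\in A^p(\mu)$ and $h\in\mathcal O$, put
\[
\tau(F,h)=\inf\{\norm{Fq}^p+\norm{hq}_{H^p}^p:q\in H^p,\ q(0)=1\}.
\]
The next proposition is our form of the perturbation principle of \cite{LLZ}. It replaces an infimum over all holomorphic functions by an infimum over $H^p$.

\begin{proposition}\label{prop:lower}
Let $F\in A^p(\mu)$ with $F(0)\ne0$, and let $h\in\mathcal O$. There are $\lambda_n\in\T$, $n\ge1$, such that the functions
\[
F_n=F+\lambda_ne_nh
\]
have only simple zeros and $\liminf_n\tau(F_n)\ge\tau(F,h)$.
\end{proposition}

\begin{proof}
Choose $r_n\to1$ so slowly that $c_n=\int_{|z|>r_n}|e_n|^p\,d\mu\to1$. Let $\nu_n$ be the restriction of $c_n^{-1}|e_n|^p\,d\mu$ to $\{|z|>r_n\}$. It is a rotation-invariant probability measure. The functions $y_n=F/(e_nh)$ satisfy
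\[
\Bigl(\int|y_n|\,d\nu_n\Bigr)^p\le\int|y_n|^p\,d\nu_n=\frac1{c_n}\int_{|z|>r_n}|F/h|^p\,d\mu\longrightarrow0.
\]
For $y\in\mathbb C$ we have $\int_\T\log|\lambda+y|\,dm(\lambda)=\log^+|y|\ge0$, and therefore
\[
\int_\T\bigl|\log|\lambda+y|\bigr|\,dm(\lambda)\le2\int_\T\log^+|\lambda+y|\,dm(\lambda)\le2|y|.
\]
By Fubini's theorem, $\int|\log|\lambda+y_n||\,d\nu_n\le4\int|y_n|\,d\nu_n$ for all $\lambda$ in a set of measure at least $1/2$. The function $y_n$ has a pole at $0$, so it is nonconstant and has only countably many critical values. Choose $\lambda_n$ in this set so that $-\lambda_n$ is not one of them. Since $F_n(0)\ne0$ and $F_n=e_nh(\lambda_n+y_n)$, the zeros of $F_n$ are simple. With $u_n=p\log|\lambda_n+y_n|$ we have
\begin{equation}\label{eq:logsmall}
|F_n|^p=e^{u_n}|e_nh|^p\quad(z\ne0),\qquad \varepsilon_n:=\int|u_n|\,d\nu_n\longrightarrow0.
\end{equation}

Fix $0<s<1$, and let $n$ be so large that $r_n>(1+s)/2$. For $|w|=s$ and $|z|>r_n$ put
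\[
\Pi(w,z)=\frac{|z|^2-|w|^2}{|z-w|^2}\le C_s:=\frac4{1-s}.
\]
The probability measure $\Pi(w,z)\,d\nu_n(z)$ is an average of harmonic measures at $w$ for discs centred at $0$. Let $q\in\Hol$ with $\norm{F_nq}<\infty$. By \eqref{eq:logsmall}, $\log^+|hq|$ is $\nu_n$-integrable. Subharmonicity and Jensen's inequality give
\begin{align*}
\log|h(w)q(w)|^p
&\le\int\Pi(w,\cdot)\log|hq|^p\,d\nu_n\\
&\le C_s\varepsilon_n+\int\Pi(w,\cdot)\log\bigl(e^{u_n}|hq|^p\bigr)\,d\nu_n\\
&\le C_s\varepsilon_n+\log\int\Pi(w,\cdot)e^{u_n}|hq|^p\,d\nu_n.
\end{align*}
We exponentiate and average over $|w|=s$. Since the mean of $\Pi(\cdot,z)$ on this circle is one,
\[
\int_\T|(hq)(s\zeta)|^p\,dm\le\frac{e^{C_s\varepsilon_n}}{c_n}\int_{|z|>r_n}|F_nq|^p\,d\mu.
\]
Consequently,
\begin{equation}\label{eq:lower}
\norm{F_nq}^p\ge\int_{|z|\le s}|F_nq|^p\,d\mu+c_ne^{-C_s\varepsilon_n}\int_\T|(hq)(s\zeta)|^p\,dm.
\end{equation}

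The numbers $\tau(F_n)\le\norm{F_n}^p$ are bounded. Choose $q_n\in\Hol$ with $q_n(0)=1$ and $\norm{F_nq_n}^p\le\tau(F_n)+1/n$. Since $F_n\to F$ in $\Hol$, Lemma~\ref{lem:tau} provides a subsequence along which $\tau(F_n)$ tends to its lower limit and $q_n\to q$ in $\Hol$. Apply \eqref{eq:lower} to $q_n$, let $n\to\infty$ along this subsequence, and then let $s\to1$. We obtain $hq\in H^p$ and
\[
\liminf_n\tau(F_n)\ge\norm{Fq}^p+\norm{hq}_{H^p}^p.
\]
As $1/h$ is bounded, $q\in H^p$. Since $q(0)=1$, the proposition follows.
\end{proof}

The quantity $\tau(F,h)$ is nearly one when $|h|^p$ nearly fills the gap between $\B F$ and $1$.

\begin{lemma}\label{lem:fill}
Let $F\in A^p(\mu)$ satisfy $\B F\le1$, and let $0<c\le1$ and $\beta>0$. Suppose that $h_j\in\mathcal O$, that $\beta\le|h_j|^p\le1$ on $\T$, and that $|h_j|^p\to\omega\ge c(1-\B F)$ almost everywhere. Then $\liminf_j\tau(F,h_j)\ge c$.
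\end{lemma}

\begin{proof}
We may assume that $h_j(0)>0$. By bounded convergence of $\log|h_j|$, the functions $h_j$ converge in $\Hol$ to an outer function $h$ with $|h|^p=\omega$ on $\T$. Nearly minimizing functions $q_j$ for $\tau(F,h_j)$ are bounded in $H^p$. Pass to a subsequence that realizes the lower limit and along which $q_j\to q\in H^p$ locally uniformly. Both norms are lower semicontinuous for this convergence, so
\[
\liminf_j\tau(F,h_j)\ge\norm{Fq}^p+\norm{hq}_{H^p}^p\ge c\int_{\overline\D}|q|^p\,d\nu,
\qquad d\nu=|F|^p\,d\mu+(1-\B F)\,dm.
\]
Here $\nu$ is a probability measure. By the Poisson formula,
\[
\int q\,d\nu=\int_\T q\,\B F\,dm+\int_\T q\,(1-\B F)\,dm=q(0)=1.
\]
Since $p\ge1$, it follows that $\int|q|^p\,d\nu\ge1$.
\end{proof}

\subsection{From One Perturbation to a Zero Divisor}

We now choose $h$ so that the balayage is almost additive at every point of $\T$. This is what controls the multiplier norm.

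\begin{proposition}\label{prop:step}
Let $F=tG+v$, where $G$ is inner, $0<t<1$ and $v\in H^\infty$. Assume that $F(0)\ne0$ and $\sup_\T\B F<1$. For all $\delta,\rho\in(0,1)$ there is $\eta\in H^\infty$, with $\eta(0)=0$ and $|\eta|<\delta$ on $\{|z|\le\rho\}$, such that
\begin{enumerate}
\item[\textup{(i)}] $F+\eta$ has only simple zeros and $\tau(F+\eta)>1-\delta$;
\item[\textup{(ii)}] $\sup_\T\B(F+\eta)<1$;
\item[\textup{(iii)}] $\B(v+\eta)-\B v\le\B(F+\eta)-\B F+\delta$ on $\T$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\theta=\sup_\T\B F$, and choose $\varepsilon>0$ with $5\varepsilon<\delta(1-\theta)$. By homogeneity and continuity, there is $C_\varepsilon\ge1$ such that
\begin{equation}\label{eq:elementary}
\mathcal E(x,y):=\bigl||x+y|^p-|x|^p-|y|^p\bigr|\le\varepsilon|x|^p+C_\varepsilon|y|^p\qquad(x,y\in\mathbb C).
\end{equation}
Note that $\mathcal E$ is symmetric. Put $\beta=\varepsilon/C_\varepsilon$. For $0<r<1$, define continuous functions on $\T$ by
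\begin{align*}
s_r&=2^p\bigl(1-\B_rG+\norm v_\infty^p\,\mu(\{|z|>r\})\bigr),\\
\omega_r&=\max\{\beta,\ 1-4\varepsilon-\B_rF-s_r/\beta\}.
\end{align*}
By \eqref{eq:inner}, $\B F-\B_rF\le s_r$ everywhere, and $s_r\to0$ almost everywhere as $r\to1$. Since $\theta+\beta<1-4\varepsilon$, and since $\omega_r=\beta$ wherever $s_r\ge\beta$, we have
\begin{equation}\label{eq:omega}
\B F+\omega_r\le1-4\varepsilon,\qquad\min\{\omega_r,s_r\}\le\beta\qquad\text{on }\T.
\end{equation}
Moreover, almost everywhere,
\[
\lim_{r\to1}\omega_r=1-4\varepsilon-\B F\ge c(1-\B F),\qquad c=1-\frac{4\varepsilon}{1-\theta}>1-\delta.
\]
Approximating $\log\omega_r$ by trigonometric polynomials, we find $h_r\in\mathcal O$ with $r\omega_r\le|h_r|^p\le\omega_r$ on $\T$. By Lemma~\ref{lem:fill}, we can fix $r$ so that $h=h_r$ satisfies $\tau(F,h)>1-\delta$.

Let $\eta_n=\lambda_ne_nh$ be given by Proposition~\ref{prop:lower}. Then $\eta_n(0)=0$, $\eta_n\to0$ in $\Hol$, and (i) holds for large $n$. In what follows, $o(1)$ is uniform on $\T$ as $n\to\infty$. By \eqref{eq:concentration}, $\B\eta_n\le\omega_r+o(1)$. We claim that
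\begin{equation}\label{eq:additiveF}
|\B(F+\eta_n)-\B F-\B\eta_n|\le2\varepsilon+o(1).
\end{equation}
The left side at $\zeta$ is at most $\int P(\cdot,\zeta)\mathcal E(F,\eta_n)\,d\mu$. The disc $|z|\le r$ contributes $o(1)$. For the remaining annulus we use \eqref{eq:elementary} and the alternative in \eqref{eq:omega}. If $\omega_r(\zeta)\le\beta$, the annulus contributes at most
\[
\varepsilon\B F(\zeta)+C_\varepsilon\B\eta_n(\zeta)\le2\varepsilon+o(1).
\]
If $s_r(\zeta)\le\beta$, it contributes at most
\[
\varepsilon\B\eta_n(\zeta)+C_\varepsilon s_r(\zeta)\le2\varepsilon+o(1).
\]
This proves \eqref{eq:additiveF}. Together with \eqref{eq:omega}, it gives $\B(F+\eta_n)\le1-2\varepsilon+o(1)$, and hence (ii).

Finally, choose $r'<1$ with $\norm v_\infty^p\,\mu(\{|z|>r'\})\le\beta$. Then $\B v-\B_{r'}v\le\beta$ on all of $\T$. The argument for the second alternative, with $v$ and $r'$ in place of $F$ and $r$, gives
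\[
|\B(v+\eta_n)-\B v-\B\eta_n|\le2\varepsilon+o(1).
\]
Since $4\varepsilon<\delta$, this and \eqref{eq:additiveF} give (iii) for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frostman}]
Fix $0<d<1/3$, and put $t=1-2d$, $v_0=d$ and $F_0=tG+v_0$. Then $F_0(0)>0$ and $\B v_0=d^p$. By \eqref{eq:inner} and Minkowski's inequality,
\[
\B F_0\le(1-d)^p\ \text{ everywhere},\qquad \B F_0\ge(1-3d)^p\ \text{ almost everywhere}.
\]
For $j\ge1$, let $\mathcal U_j$ be the set of $F\in\Hol$ such that $F(0)\ne0$, $\tau(F)>1-1/j$, and $F$ has no multiple zero in $\{|z|\le1-1/j\}$. This set is open by Lemma~\ref{lem:tau}.

Fix a complete metric for $\Hol$, and put $\mathcal K_0=\Hol$. We construct functions $F_j=tG+v_j$ and closed neighbourhoods $\mathcal K_j$ of $F_j$ recursively. Apply Proposition~\ref{prop:step} to $F_{j-1}$, with $\delta\le2^{-j}d$ so small and $\rho$ so close to one that $F_j=F_{j-1}+\eta$ lies in the interior of $\mathcal K_{j-1}$. Put $v_j=v_{j-1}+\eta$. Then $F_j\in\mathcal U_j$, and $F_j$ again satisfies the hypotheses of the proposition. Let $\mathcal K_j\subset\mathcal U_j\cap\mathcal K_{j-1}$ be a closed neighbourhood of $F_j$ of diameter at most $1/j$.

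The functions $F_j$ converge in $\Hol$ to some $\Phi\in\bigcap_j\mathcal U_j$. Thus $\Phi$ has only simple zeros and $\tau(\Phi)\ge1$. Also $\Phi(0)=F_0(0)>0$. Since $\norm{F_j}^p=\int\B F_j\,dm<1$, Fatou's lemma gives $\norm\Phi\le1$. By Lemma~\ref{lem:tau}(iii), $\Phi$ is a zero divisor $G_A$, where $A$ is its zero sequence.

Adding the inequalities (iii) of Proposition~\ref{prop:step}, we obtain, almost everywhere,
\[
\B v_j\le\B v_0+\B F_j-\B F_0+d\le d^p+1-(1-3d)^p+d\le(3p+2)d.
\]
By Fatou's lemma, $\B(\Phi-tG)$ satisfies the same bound. Hence \eqref{eq:multiplier} and \eqref{eq:inner} give
\[
\norm{G-G_A}_{\mathcal M}\le2d+\bigl((3p+2)d\bigr)^{1/p}.
\]
The right side tends to zero with $d$.
\end{proof}

\section{Proof of Theorem~\ref{thm:subspace}}\label{sec:subspace}

Throughout this section, $M\subset A^2_\alpha$ is an invariant subspace of index one. Unless stated otherwise, constants depend only on $\alpha$. For $n\ge2$, an \emph{$n$-ring} is a system of points
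\[
a_k=(1-1/n)e^{i(\vartheta+2\pi k/n)},\qquad1\le k\le n,
\]
where $\vartheta\in\mathbb R$. We first construct small perturbations of $M$ whose majorization functions are bounded below on an $n$-ring. We then show that such subspaces are nearly determined by their zeros.

\subsection{Construction of the Perturbations}

The function $\kappa_M/|H|^2$ is smooth and positive on $\D$. Define
\[
\sigma(z)=-(1-|z|^2)^2\,\partial\overline\partial\log\frac{\kappa_M(z)}{|H(z)|^2}.
\]
This function compares the Cowen--Douglas curvatures of $M$ and $A^2_\alpha$. It can be estimated from the monotonicity of the ratios \eqref{eq:ratios}.

\begin{lemma}\label{lem:curvature}
On $\D$ we have $\frac{\gamma-1}2(1-\kappa_M)\le\sigma\le\gamma$.
\end{lemma}

\begin{proof}
By continuity, it suffices to consider points outside $Z(M)$, where the factor $|H|^2$ may be omitted. By \eqref{eq:mobius} and the M\"obius invariance of $(1-|z|^2)^2\partial\overline\partial$, we may assume that the point is $0$.

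Take unit vectors $f_0\in M\ominus zM$ and $zg\in zM\ominus z^2M$, where $g\in M$. Then $K_M(z,z)=|f_0(z)|^2+|zg(z)|^2+O(|z|^4)$ and $|f_0(0)|^2=\kappa_M(0)>0$. Since $|g(0)|^2\le\kappa_M(0)\norm g^2$,
\[
0\le\gamma-\sigma(0)=\frac{|g(0)|^2}{\kappa_M(0)}\le\norm g^2.
\]
Put $x=\frac{\gamma-1}{\gamma+1}(1-\kappa_M(0))$. By \eqref{eq:ratios},
\[
1=\norm{zg}^2\ge\frac{|g(0)|^2}\gamma+\frac2{\gamma+1}\bigl(\norm g^2-|g(0)|^2\bigr)\ge\frac{1+x}\gamma\norm g^2.
\]
Hence $\sigma(0)\ge\gamma x/(1+x)$. The lower bound follows because $1+x\le2\gamma/(\gamma+1)$.
\end{proof}

Every $\phi\in X_M$ satisfies $|\phi(a)|^2\kappa_M(a)\le\norm\phi_{X_M}^2$ for $a\notin Z(M)$. We need multipliers that nearly attain this bound. For $\alpha=0$ one can use reciprocals of contractive divisors \cite[Chapter~3]{HKZ}. For general $\alpha$ we use the potential kernel of Luecking \cite{Luecking}.

\begin{lemma}\label{lem:peak}
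For every $a\in\D\setminus Z(M)$ there is $\Theta_a\in X_M$ such that $\Theta_aM$ has no common zeros and
\[
\norm{\Theta_a}_{X_M}\le C,\qquad|\Theta_a(a)|^2\kappa_M(a)\ge1.
\]
\end{lemma}

\begin{proof}
If $\Theta$ has these properties for $U_aM$ at $0$, then $\Theta\circ b_a$ has them for $M$ at $a$. We may therefore assume that $a=0$. Put
\[
V(z)=\int_\D\Bigl(\log|b_w(z)|^2+(1-|w|^2)\operatorname{Re}\frac{1+\overline wz}{1-\overline wz}\Bigr)\frac{\sigma(w)\,dA(w)}{(1-|w|^2)^2}.
\]
The expression in parentheses equals
\[
\log|b_w(z)|^2+1-|b_w(z)|^2+\frac{|z|^2(1-|w|^2)^2}{|1-\overline wz|^2}.
\]
It is $O((1-|w|)^2)$ as $|w|\to1$, locally uniformly in $z$. Thus $V$ is continuous, and $\partial\overline\partial V=\sigma/(1-|z|^2)^2$ in the sense of distributions. Moreover, $V=\Lambda-R$, where
\[
\Lambda(z)=|z|^2\int_\D\frac{\sigma(w)\,dA(w)}{|1-\overline wz|^2}\ge0
\]
and, by Lemma~\ref{lem:curvature} and M\"obius invariance,
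\[
0\le R\le\gamma\int_0^1\frac{\log(1/t)-(1-t)}{(1-t)^2}\,dt=\gamma.
\]
The function $V+\log(\kappa_M/|H|^2)$ is harmonic, so it equals $\log|H_1|^2$ for some zero-free $H_1\in\Hol$. Put $\Theta=1/(HH_1)$. Then $\Theta M$ consists of holomorphic functions without common zeros, and
\[
|\Theta|^2\kappa_M=e^{R-\Lambda}\quad\text{off }Z(M).
\]
At the origin the right side is at least one. For $f\in M$,
\begin{equation}\label{eq:split}
\norm{\Theta f}^2\le4e^\gamma\norm f^2+e^\gamma\int_{\{\kappa_M<1/4\}}\frac{|f|^2}{\kappa_M}e^{-\Lambda}\,dA_\alpha.
\end{equation}

To estimate the last integral, let $z=r\zeta$ with $\zeta\in\T$. Differentiation and a change of variables give
\[
\frac\partial{\partial r}\Lambda(r\zeta)=2r\int_\D\frac{\operatorname{Re}(1-\overline wz)}{|1-\overline wz|^4}\sigma(w)\,dA(w)\ge\frac r{1-r^2}\int_\D\sigma\circ b_z\,dA\ge0.
\]
Suppose that $\kappa_M(z)<1/4$. By \eqref{eq:mobius},
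\[
\kappa_M(b_z(w))^{1/2}=\norm{P_{U_zM}k_w}\le\tfrac12+\norm{k_w-k_0}\le\tfrac34
\]
for all $w$ in a disc about $0$ that depends only on $\alpha$. Lemma~\ref{lem:curvature} now bounds $\int\sigma\circ b_z\,dA$ from below. Hence
\[
\frac r{1-r^2}\le C\frac\partial{\partial r}\Lambda(r\zeta)\qquad\text{whenever }\kappa_M(r\zeta)<1/4.
\]
By Lemma~\ref{lem:maximal}, the last integral in \eqref{eq:split} is at most
\begin{align*}
(\alpha+1)\int_\T f^\sharp(\zeta)^2&\int_{\{r:\,\kappa_M(r\zeta)<1/4\}}e^{-\Lambda(r\zeta)}\frac{2r\,dr}{1-r^2}\,dm(\zeta)\\
&\le C\int_\T f^\sharp(\zeta)^2\int_0^1e^{-\Lambda(r\zeta)}\frac\partial{\partial r}\Lambda(r\zeta)\,dr\,dm(\zeta)\le C\norm f^2.
\end{align*}
This proves the lemma.
\end{proof}

The following functions take over the role of the normalized monomials.

\begin{proposition}\label{prop:psi}
Let $(a_k)$ be an $n$-ring disjoint from $Z(M)$, and let $\phi\in X_M$. There is $\psi_n\in X_M$ such that, for every $f\in M$, the function $\psi_nf$ vanishes to order at least $n$ at $0$ and
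\begin{equation}\label{eq:psinorm}
\norm{\psi_nf}\le C_0\norm{z^nf},
\end{equation}
where $C_0$ depends only on $\alpha$. Moreover, for all $\varepsilon>0$,
\begin{equation}\label{eq:psilarge}
|\phi(a_k)+\varepsilon\psi_n(a_k)|^2\kappa_M(a_k)\ge\varepsilon^2\qquad(1\le k\le n).
\end{equation}
\end{proposition}

\begin{proof}
The polynomials $L_k(z)=\frac1n\sum_{j=0}^{n-1}(z/a_k)^j$ satisfy $L_k(a_l)=\delta_{kl}$. By the discrete Parseval identity,
\[
\sum_{k=1}^n|L_k(z)|^2=\frac1n\sum_{j=0}^{n-1}\Bigl(\frac{|z|}{1-1/n}\Bigr)^{2j}\le e^2\qquad(z\in\D).
\]
Choose $\lambda_k\in\T$ with $\lambda_k\Theta_{a_k}(a_k)\overline{\phi(a_k)}\ge0$, and put
\[
\psi_n=\sum_{k=1}^n\lambda_k(z/a_k)^nL_k^2\,\Theta_{a_k}.
\]
Then $\psi_n(a_k)=\lambda_k\Theta_{a_k}(a_k)$, which gives \eqref{eq:psilarge}. Each $\Theta_{a_k}f$ is holomorphic, so $\psi_nf$ is divisible by $z^n$. Since $|a_k|^{-n}\le4$ and $L_kz^nf\in M$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:peak} give
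\[
\norm{\psi_nf}^2\le16e^2\sum_k\norm{\Theta_{a_k}L_kz^nf}^2\le C\sum_k\norm{L_kz^nf}^2\le Ce^2\norm{z^nf}^2.\qedhere
\]
\end{proof}

\subsection{From Lower Bounds on a Ring to Zero-Based Subspaces}

Put
\[
\theta_n(z)=\frac1{n(1-|z|)+|z|}.
\]
Then $0<\theta_n\le1$, $\theta_n\to0$ pointwise on $\D$, and $\theta_n\ge1/2$ for $|z|\ge1-1/n$. The next proof expresses the division property through Cauchy transforms, as in the work of Aleman and Richter \cite{AR}.

\begin{proposition}\label{prop:ring}
Let $N\subset A^2_\alpha$ be an invariant subspace of index one, and suppose that $\kappa_N\ge\beta>0$ on an $n$-ring $(a_k)$. Then
\[
|\ip fu|\le C\norm f\Bigl(\int_\D|u|^2\theta_n\,dA_\alpha\Bigr)^{1/2}\qquad(f\in I_{Z(N)},\ u\in N^\perp),
\]
where $C$ depends only on $\alpha$ and $\beta$.
\end{proposition}

\begin{proof}
Constants in this proof may depend on $\alpha$ and $\beta$. Divide the annulus $1-1/n\le|z|\le1-1/(2n)$ into $n$ congruent sectors $E_k$, symmetric about the rays through $a_k$. Each has normalized area at most $n^{-2}$, and $|1-\overline a_kz|\le6/n$ on $E_k$. Hence $|b_{a_k}|\le\rho$ on $E_k$ for an absolute constant $\rho<1$. Fix $\rho'\in(\rho,1)$ and let $\Delta_k=\{|b_{a_k}|<\rho'\}$. The points $a_k$ are uniformly separated in the hyperbolic metric, so these discs have uniformly bounded overlap.

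\emph{Local division.} We claim that there are unit vectors $g_k\in N$ with
\begin{equation}\label{eq:local}
\sup_{E_k}|f/g_k|^2\le C\int_{\Delta_k}|f|^2\,dA_\alpha\qquad(f\in I_{Z(N)}).
\end{equation}
After applying $U_{a_k}$, we may replace $a_k$, $E_k$ and $\Delta_k$ by $0$, $\{|z|\le\rho\}$ and $\{|z|<\rho'\}$. Take a unit vector in $N$ whose value at $0$ has modulus at least $\sqrt\beta$. By Jensen's formula, it has at most $C$ zeros in $\{|z|\le\rho'\}$. Using \eqref{eq:division}, divide it by $z-w$ for each of these zeros $w$ in excess of $Z(N)$. Each division increases the norm by at most a fixed factor and does not decrease the modulus at $0$. After normalizing, we have a unit vector $g\in N$ with $|g(0)|\ge c>0$ such that $f/g$ is holomorphic in $\{|z|<\rho'\}$.

The set $\{g\in A^2_\alpha:\norm g\le1,\ |g(0)|\ge c\}$ is compact in $\Hol$. On this set the function
\[
g\longmapsto\max_{\rho\le s\le(\rho+\rho')/2}\ \min_{|z|=s}|g(z)|
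\]
is continuous and positive, and hence bounded below. The maximum principle for $f/g$ on a maximizing circle, followed by the sub-mean value inequality for $|f|^2$, proves \eqref{eq:local}.

\emph{Cauchy transforms.} Fix $f\in I_{Z(N)}$ and $u\in N^\perp$. Write $dA_\alpha=\omega_\alpha\,dA$. For $g\in N$ put
\[
\mathcal Cg(w)=\int_\D\frac{g(z)\overline{u(z)}}{w-z}\,dA_\alpha(z)\qquad(w\in\D).
\]
The density $g\overline u\omega_\alpha$ is integrable and smooth on $\D$. Thus $\mathcal Cg$ is smooth on $\D$ and $\overline\partial\mathcal Cg=g\overline u\omega_\alpha$. If $g,h\in N$ and $w\notin Z(N)$, then $(g(w)h-h(w)g)/(w-z)$ belongs to $N$ by \eqref{eq:division}. It is orthogonal to $u$, so
\[
g(w)\,\mathcal Ch(w)=h(w)\,\mathcal Cg(w).
\]
Therefore $\Psi=(f/g)\,\mathcal Cg$ does not depend on the nonzero function $g\in N$. Near any given point we can choose $g$ so that $f/g$ is holomorphic. Hence $\Psi$ is smooth on $\D$, and $\overline\partial\Psi=f\overline u\omega_\alpha$.

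Let $\chi$ be a smooth function with $0\le\chi\le1$, equal to $1$ for $|z|\le1-1/n$ and to $0$ for $|z|\ge1-1/(2n)$, and with $|\overline\partial\chi|\le Cn$. Integration by parts gives
\begin{equation}\label{eq:parts}
\ip fu=\int_\D(1-\chi)f\overline u\,dA_\alpha-\sum_{k=1}^n\int_{E_k}\Psi\,\overline\partial\chi\,dA.
\end{equation}
The first term satisfies the required bound, because $(1-\chi)^2\le2\theta_n$.

\emph{Summation over the sectors.} Put $\ell_k(z)=(1-|a_k|^2)/(1-\overline a_kz)$. Then $|\ell_k|\ge1/6$ on $E_k$. For $|w|\le1-1/n$ we have $|w|^n\le1/e$, and averaging the Poisson kernel over the $n$th roots of unity gives
\[
\frac1n\sum_{k=1}^n\frac{1-|w|^2}{|1-e^{2\pi ik/n}w|^2}=\frac{1-|w|^{2n}}{|1-w^n|^2}\le3.
\]
Taking $w=\overline a_nz$, we obtain
\begin{equation}\label{eq:ell}
\sum_{k=1}^n|\ell_k(z)|^2\le\frac{12}{n\bigl(1-(1-1/n)|z|\bigr)}=12\,\theta_n(z).
\end{equation}
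On $E_k$ we compute $\Psi$ with $g=g_k\ell_k\in N$. Comparison with a disc of the same area shows that $\int_{E_k}|w-z|^{-1}\,dA(w)\le2/n$ for every $z$. By Fubini's theorem and \eqref{eq:local},
\[
\int_{E_k}|\Psi\,\overline\partial\chi|\,dA\le C\sup_{E_k}|f/g_k|\int_\D|g_k\ell_ku|\,dA_\alpha\le C\Bigl(\int_{\Delta_k}|f|^2\,dA_\alpha\Bigr)^{1/2}\norm{\ell_ku}.
\]
Now sum over $k$. The Cauchy--Schwarz inequality, the bounded overlap of the discs $\Delta_k$ and \eqref{eq:ell} give the required bound for the sum in \eqref{eq:parts}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subspace}]
Let $\Omega=\{\phi\in X_M:\norm{\phi-1}_{X_M}<1\}$. For $\phi\in\Omega$, the multiplication operator $T_\phi:M\to A^2_\alpha$ is bounded below and intertwines the shifts. Hence $\phi M$ is an invariant subspace of index one. Let $P_\phi$ and $Q_\phi$ be the projections onto $\phi M$ and $I_{Z(\phi M)}$. Then $P_\phi\le Q_\phi$, and $P_\phi=T_\phi(T_\phi^*T_\phi)^{-1}T_\phi^*$ is norm continuous in $\phi$. For $x\in A^2_\alpha$ put
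\[
d_x(\phi)=\norm{Q_\phi x}^2-\norm{P_\phi x}^2=\norm{Q_\phi(I-P_\phi)x}^2.
\]
We show that $\{d_x<\delta\}$ is open and dense in $\Omega$ for every $\delta>0$.

\emph{Openness.} Let $\phi_j\to\phi$ in $\Omega$. Pass to a subsequence along which $\norm{Q_{\phi_j}x}$ tends to its upper limit $L$ and $Q_{\phi_j}x$ converges weakly to some $f$. The quotients $Q_{\phi_j}x/(\phi_jH)$ are holomorphic, and $\phi_jH\to\phi H\not\equiv0$ in $\Hol$. By Lemma~\ref{lem:tau}(i), $f/(\phi H)$ is holomorphic. Thus $f\in I_{Z(\phi M)}$, and
\[
L^2=\lim_j\ip{Q_{\phi_j}x}x=\ip f{Q_\phi x}\le L\norm{Q_\phi x}.
\]
It follows that $d_x$ is upper semicontinuous.

\emph{Density.} Fix $\phi\in\Omega$ and $\varepsilon>0$ with $\norm{\phi-1}_{X_M}+C_0\varepsilon<1$. For each $n\ge2$ choose an $n$-ring $(a_k)$ disjoint from $Z(M)$, take $\psi_n$ from Proposition~\ref{prop:psi}, and put $\phi_n=\phi+\varepsilon\psi_n$. Then $\phi_n\in\Omega$ and $\norm{\phi_n-\phi}_{X_M}\le C_0\varepsilon$. The operators $T_{\phi_n}$ are uniformly bounded below and have norm at most $2$. By \eqref{eq:psilarge},
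\begin{equation}\label{eq:kappalarge}
\kappa_{\phi_nM}(a_k)\ge\tfrac14|\phi_n(a_k)|^2\kappa_M(a_k)\ge\varepsilon^2/4.
\end{equation}

Next, $P_{\phi_n}\to P_\phi$ strongly. Indeed, if $y=\phi f$ with $f\in M$, then \eqref{eq:psinorm} gives
\[
\norm{y-P_{\phi_n}y}\le\varepsilon\norm{\psi_nf}\le C_0\varepsilon\norm{z^nf}\longrightarrow0.
\]
If $y\perp\phi M$, write $P_{\phi_n}y=\phi_nf_n$, where $(f_n)$ is bounded in $M$. The functions $\psi_nf_n$ are bounded in norm and divisible by $z^n$, so they tend weakly to zero. Hence $\norm{P_{\phi_n}y}^2=\varepsilon\ip{\psi_nf_n}y\to0$.

Consequently, $u_n=(I-P_{\phi_n})x$ converges in norm to $u=(I-P_\phi)x$. By \eqref{eq:kappalarge}, Proposition~\ref{prop:ring} applies to $\phi_nM$ with a constant $C$ independent of $n$. It gives
\[
d_x(\phi_n)=\norm{Q_{\phi_n}u_n}^2\le C\int_\D|u_n|^2\theta_n\,dA_\alpha\le2C\norm{u_n-u}^2+2C\int_\D|u|^2\theta_n\,dA_\alpha\longrightarrow0.
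\]
Since $\varepsilon$ may be arbitrarily small, density follows.

\emph{Simple zeros.} For $0<r<1$, let $\Omega_r$ be the set of $\phi\in\Omega$ for which $\phi H$ has no multiple zero in $\{|z|\le r\}$. This set is open. To see that it is dense, take any multiplier $\Theta$ from Lemma~\ref{lem:peak}. Then $\Theta H$ is zero-free, $\phi/\Theta$ is holomorphic, and
\[
(\phi+\lambda\Theta)H=(\phi/\Theta+\lambda)\,\Theta H
\]
has only simple zeros for all but countably many $\lambda\in\mathbb C$.

Finally, let $(x_i)$ be a dense sequence in $A^2_\alpha$. By Baire's theorem,
\[
\bigcap_{i\ge1,\ j\ge2}\bigl(\{d_{x_i}<1/j\}\cap\Omega_{1-1/j}\bigr)
\]
is a dense $G_\delta$ subset of $\Omega$. For every $\phi$ in this set, $P_\phi=Q_\phi$ and the sequence $A=Z(\phi M)$ has no repeated points. Thus $\phi M=I_A$. Choosing such a $\phi$ sufficiently close to $1$ completes the proof.
\end{proof}

\section{Applications}\label{sec:applications}

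We use the standard identity
\begin{equation}\label{eq:gap}
\norm{P_M-P_N}=\max\{\norm{(I-P_N)P_M},\ \norm{(I-P_M)P_N}\}.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
Suppose that $M$ has index one. Take $\phi$ and $A$ from Theorem~\ref{thm:subspace}, with $\varepsilon<1$. For $f\in M$,
\[
\operatorname{dist}(f,I_A)\le\varepsilon\norm f,\qquad
\operatorname{dist}(\phi f,M)\le\frac\varepsilon{1-\varepsilon}\norm{\phi f}.
\]
By \eqref{eq:gap}, $\norm{P_M-P_{I_A}}\le\varepsilon/(1-\varepsilon)$. Since the points of $A$ are distinct, $I_A^\perp$ is the closed span of the eigenvectors $k_a$, $a\in A$.

Conversely, suppose that the subspaces $N_j$ exist, and put $M_j=N_j^\perp$. Every eigenvector of $S^*$ is a multiple of some $k_a$, and $M_j\ne\{0\}$ for large $j$. For such $j$, the subspace $M_j$ is zero-based and hence has index one. By \eqref{eq:ratios}, $\gamma^{-1/2}\norm f\le\norm{Sf}\le\norm f$. Thus \eqref{eq:gap} gives
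\[
\norm{P_{SM_j}-P_{SM}}\le\sqrt\gamma\,\norm{P_{M_j}-P_M}\longrightarrow0.
\]
The projection $P_M-P_{SM}$ is therefore a norm limit of projections of rank one, so it has rank one.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:similar}]
Apply Theorem~\ref{thm:subspace} with a small $\delta\in(0,1)$ in place of $\varepsilon$, and put $Wf=\phi f$. Then $W$ maps $M$ onto $I_A$, intertwines the shifts, and satisfies $\norm W\norm{W^{-1}}\le(1+\delta)/(1-\delta)$.
\end{proof}

\begin{remark}\label{rem:finite}
\normalfont
Infinite zero sequences are needed in both theorems. In Theorem~\ref{thm:subspace}, this is because subspaces whose projections are at distance less than one have the same codimension. For Theorem~\ref{thm:frostman}, consider the $A^2$-inner function
\[
G(z)=\frac1{\sqrt3}\Bigl(1+\frac2{1-z}\Bigr)\exp\Bigl(-\frac{1+z}{1-z}\Bigr)
\]
from \cite{DKSS1994}. Testing on normalized Szeg\H o kernels gives $(1-|z|^2)^{1/2}|f(z)|\le\norm f_{\mathcal M}$. Along a horocycle at $1$, the function $(1-|z|^2)^{1/2}|G(z)|$ has a positive limit. Hence $G$ is at positive distance from $H^\infty$ in the multiplier norm. The zero divisors of finite sequences in $A^2$ are bounded, so they cannot approximate $G$.
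\end{remark}

The proof of Theorem~\ref{thm:subspace} uses M\"obius invariance, and we do not know whether that theorem holds for all radial weights. Also, our two constructions need not produce the same zero sequence. In $H^2$ a single Frostman shift serves both purposes, which suggests the following.

\medskip
\noindent\textbf{Question.}
Let $G\in A^2$ be inner with $G(0)>0$, and let $\varepsilon>0$. Is there a zero divisor $G_A$ such that $\norm{(G-G_A)q}_{A^2}\le\varepsilon\norm{Gq}_{A^2}$ for all polynomials $q$?

\end{document}
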